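# Wave Number of Maximal Amplification in Viscous Magnetic Fluids for an Arbitrary Rise of the Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear theory of the normal field instability is extended from a jump of the induction to any nondecreasing induction, for any depth and viscosity of the fluid. The amplitude of every mode is enclosed between two explicit multiples of the exponential of its time-integrated growth rate. These bounds need no assumption on the speed of the rise. For a continuous rise, the most amplified wave number is proved to lie strictly between the critical wave number and the wave number of maximal growth, and to increase with time and with the ramp rate. A ramp linear in the squared induction is solved exactly. Near onset it produces about one third of the wave number shift of a jump in an infinite layer, and one half in a finite layer. At fixed amplification the shift scales with the ramp rate with the exponent 1, 2/3 or 1/2, depending on viscosity and depth.

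## I. Introduction

The length scale of a pattern that grows out of a homogeneous state can depend on how the control parameter was raised. Magnetic fluids are well suited to study this dependence, because their control parameter can follow almost any prescribed course. Above a critical induction $B_c$, normal to the layer, the flat surface becomes unstable [1]. Experiments with a continuously raised field reported a constant wave number [1,2], whereas the wave number measured after a jump increases with the induction [3].

The existing linear theory of the wave number treats a field that is constant in time. Salin [4] and Abou *et al.* [5] determined the wave number of maximal growth $q_m$ in asymptotic regimes of viscosity and depth. Lange, Reimann and Richter [3] calculated $q_m$ for arbitrary depth and viscosity and confirmed it on the transient pattern. They stressed that their theory requires a jump, and they left the case of a continuous increase open. Later work refined the scaling near onset [6], included a nonlinear magnetization curve [7] and tested very viscous fluids [8], again for jumps. The wave number of the final pattern was studied by energy minimization [9].

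For a rising field it is customary to integrate the instantaneous growth rate over time. Selection of the mode that first reaches a given amplitude has been studied in other systems [10,11], and the freeze-out argument of Zurek [12] is of a similar kind. Slow passage through an imperfect bifurcation was analysed for amplitude equations in Ref. [13]. For a free surface, however, the frozen-time description is not evidently valid. The growth rate vanishes at threshold, the modes may oscillate below it, and the diffusing vorticity gives the surface a memory [14]. In the related Rayleigh–Taylor problem the approximation is tested numerically and can fail [15].

This paper settles the question left open in Ref. [3] for the transient pattern, within linear theory. The equations are given in Sec. II. In Sec. III the frozen-time description is proved, with explicit error factors, for every nondecreasing field. The selected wave number is analysed in Sec. IV and calculated for infinite (Sec. V) and finite layers (Sec. VI). Consequences for experiments follow in Sec. VII.

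## II. System and Equations of the Problem

The system is that of Ref. [3]. A horizontally unbounded, incompressible fluid with viscosity $\nu>0$ and constant relative permeability $\mu_r>1$ occupies $-h<z<0$, where $h\le\infty$. It has a no-slip bottom and a free surface, and its magnetization follows the field instantly. Lengths are scaled with $(\sigma/\rho g)^{1/2}$, time with $t_c=(\sigma/\rho g^3)^{1/4}$, and the induction with the critical value of the infinite layer. We write $b=B^2$.

Let $\zeta(t)$ be the surface amplitude and $w(z,t)$ the vertical velocity of a mode with wave number $q$. Let $V$ be the space of $H^2$ functions with $\varphi(-h)=\varphi'(-h)=0$. Kinetic energy and dissipation define the positive forms

$$
I(w,\varphi)=\int_{-h}^0\Big(\frac{w'\varphi'}{q^2}+w\varphi\Big)dz,\qquad
J(w,\varphi)=\nu\int_{-h}^0\Big[\frac{(w''+q^2w)(\varphi''+q^2\varphi)}{q^2}+4w'\varphi'\Big]dz. \tag{2.1}
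$$

Multiplying the linearized Navier–Stokes equations by a divergence-free test field and using the stress conditions gives

$$
I(\partial_tw,\varphi)+J(w,\varphi)=[a(t)\zeta+f]\,\varphi(0)\quad\text{for all }\varphi\in V,\qquad \dot\zeta=w(0,t). \tag{2.2}
$$

The magnetic, gravitational and capillary stresses are collected in [3,9]

$$
a=\Gamma(q)\,b(t)-1-q^2,\qquad \Gamma=2q\,\frac{1-\kappa e^{-2qh}}{1-\kappa^2e^{-2qh}},\qquad \kappa=\frac{\mu_r-1}{\mu_r+1}. \tag{2.3}
$$

The small constant pressure $f=f(q)$ represents a static imperfection that seeds the pattern. Such undulations are observed below threshold [7].

A motion $\zeta=e^{pt}$ with $p\ge0$ has the velocity $w=pW_pe^{pt}$ and requires the surface force $D(p)e^{pt}$. Here $W_p$ is the minimizer in

$$
D(p)=p\,\min\{pI(\varphi,\varphi)+J(\varphi,\varphi):\ \varphi\in V,\ \varphi(0)=1\}. \tag{2.4}
$$

Thus $D(p)=a$ is the dispersion relation of Refs. [3,5] with $\omega=ip$. The function $D$ is analytic and increasing on $p\ge 0$, with $D(0)=0$ and $\gamma:=D'(0)>0$. The squared induction at which the mode $q$ grows with rate $p$ is

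$$
\beta(q,p)=\frac{1+q^2+D(p)}{\Gamma(q)}. \tag{2.5}
$$

Two properties of $\beta$, valid for all $\nu$, $h$ and $\mu_r$, are proved in the Appendix.

- **(P1)** The neutral curve $\beta_0(q)=\beta(q,0)$ has exactly one stationary point $q_c$. It is a nondegenerate minimum, with value $b_c$.
- **(P2)** $\partial_q\partial_p\beta<0$ for $p>0$.

The growth rate $s(q,b)$ is the root of $\beta(q,s)=b$ if $b>\beta_0(q)$, and is set to zero otherwise. The *gain* of a mode is

$$
\Phi(q,t)=\int_0^t s\big(q,b(t')\big)\,dt'. \tag{2.6}
$$

For $t<0$ the field has a constant value $b_0<b_c$. The fluid is then at rest with $\zeta=\zeta_0=f/k$, where $k=\Gamma(\beta_0-b_0)>0$. Afterwards $b(t)$ is any nondecreasing function, possibly with jumps. The *amplification* $A(q,t)=\zeta/\zeta_0$ does not depend on $f$. It solves (2.2) with $f=k$ and $A(0)=1$.

## III. Amplification in a Rising Field

**Theorem 1.** *For every depth, viscosity and nondecreasing field, and for all $q>0$ and $t\ge0$,*

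$$
\frac12\sqrt{\frac{\gamma}{D'(s)}}\;e^{\Phi(q,t)}\ \le\ A(q,t)\ \le\ \Big(2+\frac{kt}{\gamma}\Big)e^{\Phi(q,t)},\qquad s=s(q,b(t)). \tag{3.1}
$$

The proof has four steps.

*Step 1: reduction.* Replace $V$ by increasing finite-dimensional subspaces with dense union. The Galerkin solutions converge to the solution of (2.2) [16], and the minima in (2.4) converge as well. The approximations of $D$ are convex by (3.3) below, so their derivatives also converge. It therefore suffices to prove (3.1) in finite dimension.

Choose a basis $\varphi_j$ of the functions that vanish at $z=0$, with $I(\varphi_i,\varphi_j)=\delta_{ij}$ and $J(\varphi_i,\varphi_j)=\lambda_j\delta_{ij}$. The profile $W_0$ is $J$-orthogonal to all $\varphi_j$, and $J(W_0,W_0)=\gamma$. Put

$$
c_j=I(W_0,\varphi_j),\qquad \alpha_j=\lambda_jc_j^2\ge0,\qquad m=I(W_0,W_0)-\sum_j c_j^2 .
$$

Then $m$ is the minimum of $I(\varphi,\varphi)$ subject to $\varphi(0)=1$. Hence $m\ge1/q$, because $I(\varphi,\varphi)\ge(2/q)\int\varphi\varphi'\,dz$.

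The substitution $w=\dot\zeta W_0-\sum_j c_j(\dot\zeta-\dot\zeta_j)\varphi_j$ turns (2.2) into

$$
m\ddot\zeta+\gamma\dot\zeta+\sum_j\alpha_j(\dot\zeta-\dot\zeta_j)=a\zeta+f,\qquad \dot\zeta_j=\lambda_j(\zeta-\zeta_j), \tag{3.2}
$$

with $\zeta_j=\zeta$ initially. In particular,

$$
D(p)=mp^2+\gamma p+\sum_j\frac{\alpha_jp^2}{p+\lambda_j}. \tag{3.3}
$$

One can also diagonalize $I$ and $J$ on the whole subspace, with $I$-normalized eigenfunctions $\psi_i$ and eigenvalues $\epsilon_i$. A surface force then displaces a surface at rest by its convolution with a kernel $G$, where

$$
G(0)=0,\qquad \dot G=\sum_i\psi_i(0)^2e^{-\epsilon_it}\ge0 .
$$

*Step 2: the stable stage.* Let $a_\pm=\max(\pm a,0)$, and let $Y$ be the amplification obtained when $a$ is replaced by $-a_-$. The energy

$$
E=\tfrac12I(w,w)+\tfrac12a_-Y^2-kY
$$

starts at $-k/2$. Since $a_-$ does not increase and $J(w,w)\ge\gamma\dot Y^2$,

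$$
\tfrac12a_-Y^2+\gamma\int_0^t\dot Y^2dt'\le k\big(Y-\tfrac12\big). \tag{3.4}
$$

This gives $Y\ge\frac12$. By the Schwarz inequality it also gives $(Y-1)^2\le(kt/\gamma)Y$, and so $Y\le2+kt/\gamma$.

The functions $A$ and $Y$ agree until the mode becomes unstable, and $a_-=0$ afterwards. Therefore $A=Y+G*(a_+A)$. Define $X$ by

$$
X=1+G*(a_+X). \tag{3.5}
$$

All terms of the Neumann series are nonnegative, so

$$
\tfrac12X\le A\le(2+kt/\gamma)X .
$$

It remains to show that

$$
\sqrt{\gamma/D'(s)}\;e^{\Phi}\le X\le e^{\Phi}. \tag{3.6}
$$

Equations of the type (3.5) also define the scale functions of killed Lévy processes [17]. That theory is not needed here.

*Step 3: upper bound.* The function $X$ solves (3.2) with $a_+$ in place of $a$ and $f=0$. Denote its delayed copies by $X_j$. From (3.5), $X\ge1$ and $\dot X\ge0$, so $X_j\le X$.

Fix a time $t$ and a constant $p\ge s(q,b(t))$. Put $U=pX-\dot X$ and $U_j=(p+\lambda_j)X_j-\lambda_jX$. Equations (3.2) and (3.3) give

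$$
\begin{aligned}
m\dot U&=-\Big(mp+\gamma+\sum_j\alpha_j\Big)U+\sum_j\frac{\alpha_j\lambda_j}{p+\lambda_j}U_j+[D(p)-a_+]X,\\
\dot U_j&=\lambda_j(U-U_j).
\end{aligned}
$$

The initial values equal $p\ge 0$, and the off-diagonal coefficients are nonnegative. The source term is nonnegative up to time $t$, because $a_+$ is nondecreasing. Hence $U\ge0$ and $U_j\ge0$, that is,

$$
\dot X\le pX,\qquad X_j\ge\frac{\lambda_j}{p+\lambda_j}X\qquad\text{for all }p\ge s(q,b(t)). \tag{3.7}
$$

The choice $p=s$ gives $X\le e^\Phi$.

*Step 4: lower bound.* Consider the positive quantity

$$
L(p,t)=m(\dot X+pX)+\gamma X+\sum_j\alpha_j\Big(X-\frac{\lambda_jX_j}{p+\lambda_j}\Big),\qquad L(0,0)=\gamma .
$$

Differentiation with (3.2) yields

$$
\partial_tL=pL+[a_+-D(p)]X. \tag{3.8}
$$

For $p\ge s$, the inequalities (3.7) and Eq. (3.3) give

$$
L\le D'(p)X,\qquad \partial_pL=mX+\sum_j\frac{\alpha_j\lambda_jX_j}{(p+\lambda_j)^2}\ge\tfrac12D''(p)X. \tag{3.9}
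$$

Thus $L/\sqrt{D'(p)}$ is nondecreasing in $p$ for $p\ge s$.

Suppose first that $a_+$ is a step function, and follow $L(s,t)/\sqrt{D'(s)}$. Between the steps it grows exactly with the rate $s$, by (3.8). At a step it does not decrease, by (3.9). It is therefore at least $\sqrt\gamma\,e^\Phi$, and $X\ge L/D'(s)$ gives the lower bound in (3.6). A general $a_+$ is approximated from below by nondecreasing step functions, which can only lower $X$. This proves Theorem 1. ∎

The proof uses the magnetic stress only through the monotonicity of $a(t)$. It applies equally to any magnetization law with this property.

The bounds are also uniform in the wave number. Let $b\le b_{\max}$. Outside a compact interval of $(0,\infty)$ one has $-a\ge(1+q^2)/2\ge k/2$, and there (3.4) gives $\frac12\le A\le4$. Inside the interval, $k/\gamma$ and $D'(s)/\gamma$ are bounded. Hence

$$
-C\le\ln A(q,t)-\Phi(q,t)\le C+\ln(1+t)\qquad\text{for all }q,t, \tag{3.10}
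$$

where $C$ depends on $\nu,h,\mu_r,b_0,b_{\max}$ but not on the course of the field.

## IV. Wave Number of Maximal Amplification

A maximizer $q_*(t)$ of $\Phi(\cdot,t)$ is called a *wave number of maximal amplification*. For a jump, $\Phi=ts$ and $q_*=q_m$, so the theory of Ref. [3] is contained as a special case.

The name is justified by (3.10). For a family of ramps $b(t)=\tilde b(t/\tau)$ one has $\Phi=\tau\phi(q,t/\tau)$, with $\phi$ independent of $\tau$. At a fixed supercritical value of $t/\tau$, the quantity $\tau^{-1}\ln A$ converges to $\phi$ uniformly in $q$ as $\tau\to\infty$. Outside any neighbourhood of the maximizers, the spectrum is then exponentially small relative to its peak. This holds for every seed spectrum $|\zeta_0(q)|$ that is bounded, and bounded away from zero on the unstable band.

The pattern becomes visible when $\max_q\Phi$ reaches a value $N$. Up to the error in (3.10), $N$ is the logarithm of the ratio of the visible amplitude to the seed.

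### A. General ramps

**Theorem 2.** *Let $b(t)$ be continuous and strictly increasing, with $b(0)=b_0$. For any depth and viscosity, and any choice of the maximizers, the following holds once $b(t)>b_c$.*

1. *$q_c<q_*(t)<q_m$, where $q_m$ is any wave number of maximal growth at the field $b(t)$.*
2. *$q_*(t)$ is strictly increasing. In particular, it is unique except at countably many instants at most.*
3. *For $b=\tilde b(t/\tau)$, the value of $q_*$ at gain $N$ is a strictly increasing function of $N/\tau$. It tends to $q_c$ as $N/\tau\to0$. If $\tilde b$ tends to a finite value $b_\infty$, its limit points as $N/\tau\to\infty$ are wave numbers of maximal growth at $b_\infty$.*

The proof is a single-crossing argument of the kind used in Ref. [18]. Where $s>0$, one has $\partial_qs=-\partial_q\beta/\partial_p\beta$. Each mode crosses its threshold at one instant only, so $\Phi$ may be differentiated under the integral. For $q\le q_c$, (P1) and (P2) give $\partial_q\beta<0$ for all $p>0$. Hence $\partial_q\Phi>0$ wherever $\Phi>0$, and $q_*>q_c$.

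Now let $q_1<q_*=q_*(t)$ and $p=s(q_*,b(t))$. By (P2), the difference

$$
\Delta(p')=\beta(q_*,p')-\beta(q_1,p')
$$

is strictly decreasing in $p'$. Suppose that $\Delta(p)\ge0$. Then $\Delta(p')>0$ for $p'<p$, so $q_1$ grew faster than $q_*$ at every earlier time at which $q_*$ was unstable. This contradicts the maximality of $\Phi(q_*,t)$.

Thus $\Delta(p')<0$ for $p'\ge p$. At time $t$ and at all later times, $q_*(t)$ grows faster than every smaller wave number. This gives $q_*\le q_m$, and no smaller wave number can be a maximizer later.

Both inequalities are strict. By (P2), $\partial_qs(q_*,b(t'))$ changes sign at most once as $t'$ increases, and then from negative to positive. Its integral up to $t$ vanishes, so it is positive for all $t'\ge t$. Hence $q_*(t)$ is neither a stationary point of $s(\cdot,b(t))$ nor one of $\Phi(\cdot,t')$ for $t'>t$. The sets of maximizers at different times are thus strictly ordered, and only countably many of them can contain two points.

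For statement 3, the condition $\max_q\phi(q,\theta)=N/\tau$ makes $\theta=t/\tau$ a strictly increasing function of $N/\tau$, and statement 2 applies. As $N/\tau\to0$, the unstable band shrinks to $q_c$. As $\theta\to\infty$, $\phi/\theta$ converges uniformly to $s(\cdot,b_\infty)$. ∎

### B. Linear ramp

Let $b=b_0+rt$, and put

$$
\Xi(q,p)=\int_0^p\beta(q,p')\,dp' .
$$

Integration by parts gives $r\Phi=pb-\Xi(q,p)$ with $p=s(q,b)$. Therefore $q_*$ satisfies

$$
\partial_q\Xi(q,p)=0,\qquad b=\beta(q,p),\qquad R:=Nr=pb-\Xi(q,p). \tag{4.1}
$$

For a jump the first condition would read $\partial_q\beta=0$. The linear ramp thus replaces $\beta$ by its average over all growth rates passed through. Gain and ramp rate enter only through their product $R$.

For this ramp, Eq. (2.2), including its memory, has the exact solution

$$
\tilde A(q,t)=\frac{\beta_0-b_0}{r}\int_0^\infty\exp\frac{p\,b(t)-\Xi(q,p)}{r}\;dp . \tag{4.2}
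$$

Its velocity is the same integral with the additional factor $pW_p$. To verify this, note that (4.2) is a superposition of the motions $e^{pt}$, and that $D(p)-a=\Gamma\,\partial_p(\Xi-pb)$. The residual force is the integral of a total derivative and equals $\Gamma(\beta_0-b_0)=k$, as required. The integral converges because $D\ge p^2/q$.

The solution that starts from rest satisfies

$$
A=\tilde A\,[1+O(r^{1/2})]\qquad(r\to0), \tag{4.3}
$$

uniformly for bounded $b$ and for $q$ in compact intervals. Indeed, at $t=0$ one has $\tilde A=1+O(r)$, and the velocity is $O(r)$ in the norm $I$. Repeat Step 2 with these initial data, and let $\delta$ be the resulting change in $Y$. It solves the unforced problem with initial energy $O(r^2)$, so $\gamma\int\dot\delta^2dt=O(r^2)$. For $t=O(1/r)$ this gives $\delta=O(r^{1/2})$. Positivity of the Neumann series yields $|\tilde A-A|\le X\sup|\delta|\le2A\sup|\delta|$, which is (4.3).

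For an unstable mode, Laplace's method applied to (4.2) gives

$$
A\sim k\sqrt{\frac{2\pi}{r\,\Gamma D'(s)}}\;e^{\Phi}\qquad(r\to0).
$$

The factor $D'(s)^{-1/2}e^\Phi$ in (3.1) is therefore the exact dependence on the field for slow linear ramps.

For a white seed, where $f$ does not depend on $q$, the drift of the spectral peak is exact at every ramp rate. Let $q_1<q_2$, and let indices refer to these two modes. The difference $\tilde\zeta_2-\tilde\zeta_1$ of the amplitudes (4.2) is the integral of $e^{pb/r}$ times a function with the sign of

$$
\ln(\Gamma_1/\Gamma_2)+(\Xi_1-\Xi_2)/r
$$

(for $f>0$). This expression is negative at $p=0$ and convex in $p$ by (P2). It changes sign at most once, from negative to positive. Raising $b$ shifts weight to larger $p$, so once $\tilde\zeta_2\ge\tilde\zeta_1$, this remains true. The highest peak of the spectrum (4.2) never moves to a smaller wave number.

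## V. Infinite Layer of Magnetic Fluid

For $h=\infty$ one has $q_c=b_c=1$. With $x=p/(\nu q^2)$ and $y=\sqrt{1+x}$, the dispersion relation [3,4] reads

$$
2\beta=q+q^{-1}+\nu^2q^2F(x),\qquad F=(1+y^2)^2-4y. \tag{5.1}
$$

The integral of $F$ is $F_1=\int_0^xF\,dx'=[(1+y^2)^3-8y^3]/3$. The first condition in (4.1) becomes

$$
\frac{q^2-1}{q^3}=\nu^2K,\qquad K=2F-\frac{4F_1}{x}=\frac23x^2(1+\eta),\qquad \eta=\frac4{(1+y)^3}. \tag{5.2}
$$

The function $K=\frac23(y-1)^2[(y+1)^2+4/(y+1)]$ increases from $0$ to $\infty$. Hence (5.2) has exactly one root $y>1$ for each $q>1$.

**Theorem 3.** *For a linear ramp in an infinite layer, $q_*$ is unique at all supercritical fields. With $y$ from (5.2), it takes the value $q$ at*

$$
B^2=\frac{5q-q^{-1}}4+\frac{3(q-q^{-1})(y^2+1)}{y^4+2y^3+2y-5},\qquad
R=\frac{\nu^3q^4}{3}(y-1)^2\big[(y^2+y+1)^2-3\big]. \tag{5.3}
$$

*At fixed $B$ it decreases strictly with the viscosity. For all $\nu$ and $R$,*

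$$
0<q_*-1<\min\Big\{\frac R\nu,\ \Big(\frac{R^2}3\Big)^{1/3}\Big\}. \tag{5.4}
$$

To prove this, insert $\nu^2q^2K=q-q^{-1}$ into (5.1). This gives $2b=q+q^{-1}+(q-q^{-1})F/K$, where

$$
\frac FK=\frac32\left[1+\frac{4}{y^2+2y-1-4/(y^2+1)}\right]
$$

is decreasing in $y$. Together with $R=\nu^3q^4(xF-F_1)/2$, this is (5.3).

For $q\le\sqrt3$, $y$ increases with $q$, so $b$ increases by (5.1). For $q\ge\sqrt3$, $y$ decreases, so $F/K$ and again $b$ increase. Hence $b(q)$ maps $(1,\infty)$ bijectively onto $(1,\infty)$, and $\Phi$ has exactly one stationary point in the unstable band. At fixed $q$, a larger viscosity lowers $y$ and raises $b$, which proves the statement on $\nu$.

For the bounds, write

$$
R=\tfrac13\nu^3q^4x^3u,\qquad u=1+\frac{3y^2+4y-1}{(y-1)(y+1)^3}.
$$

One has $xu=x+3-(2y+4)/(y+1)^2>\frac32>1+\eta$. Also $u>1+2\eta$, which implies $u^2>(1+\eta)^3$. With (5.2) it follows that

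$$
q(q^2-1)=\frac{2R}{\nu}\,\frac{1+\eta}{xu}<\frac{2R}\nu,\qquad
\frac{(q^2-1)^3}{q}=\frac{8R^2}{3}\,\frac{(1+\eta)^3}{u^2}<\frac{8R^2}3. \tag{5.5}
$$

Since $q(q+1)>2$ and $(q+1)^3>8q$, the bounds (5.4) follow. ∎

The two ratios in (5.5) tend to one for $y\to1$ and $y\to\infty$, respectively. Both bounds are therefore asymptotically attained:

$$
q_*-1\simeq\frac{Nr}{\nu}\quad\text{for }Nr\ll\min(\nu^3,\nu),\qquad
q_*-1\simeq\frac{(Nr)^{2/3}}{3^{1/3}}\quad\text{for }\nu^3\ll Nr\ll1. \tag{5.6}
$$

In the inviscid limit, (5.3) reduces to

$$
q_*=\tfrac15\big(2B^2+\sqrt{4B^4+5}\big),
$$

to be compared with $q_m=\frac13(2B^2+\sqrt{4B^4-3})$ for a jump [5]. The slopes at onset are $4/3$ and $4$.

This factor of three depends only weakly on the viscosity. For a jump, $\partial_q\beta=0$ gives (5.2) with $K$ replaced by

$$
K_m=2(xF'-F)=2x^2\Big[1+\frac{2}{y(1+y)^2}\Big].
$$

Then

$$
\frac{3K}{K_m}-1=\frac{2(y-1)}{(1+y)\,[y(1+y)^2+2]}\in\Big(0,\frac1{20}\Big),
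$$

because with $v=y-1$ the denominator exceeds $12+22v+8v^2>40v$.

Now compare ramp and jump at the same field. Since $K$ and $K_m$ are both at most $2F$, each case has $q-1=O(b-1)$ and $\nu^2F=2(b-1)[1+O(b-1)]$. As $F$ is convex with $F(0)=0$, the two values of $x$ agree up to a factor $1+O(b-1)$. Finally, $xK'/K$ is bounded. Thus, uniformly in the viscosity,

$$
\frac13-O(b-1)\ \le\ \frac{q_*-1}{q_m-1}\ \le\ 0.35+O(b-1). \tag{5.7}
$$

## VI. Finite Layer of Magnetic Fluid

For finite depth, (4.1) determines $q_*$ from the complete dispersion relation. Near onset the result is explicit, and it differs from that of the infinite layer. With $H=qh$, the Stokes limit of (2.4) gives

$$
\beta=\beta_0(q)+p\,d(q)+O(p^2),\qquad d=\frac\gamma\Gamma=\frac{2\nu q}{\Gamma}\,\frac{\cosh^2H+H^2}{\sinh H\cosh H-H}.
$$

The Appendix shows that $d'<0$. Hence

$$
C_h=-\frac{d'(q_c)}{d(q_c)\,\beta_0''(q_c)}>0 .
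$$

**Theorem 4.** *For a linear ramp in a layer of fixed finite depth, $q_*$ is unique near onset, and*

$$
q_*-q_c=\tfrac12C_h(b-b_c)+O\big((b-b_c)^2\big)=C_h\sqrt{\tfrac12d(q_c)\,Nr}+O(Nr). \tag{6.1}
$$

*To leading order, this is one half of the shift after a jump to the same field.*

As $b\to b_c$, every maximizer has $(q,p)\to(q_c,0)$. There

$$
p^{-1}\partial_q\Xi=\beta_0'(q)+\tfrac12p\,d'(q)+O(p^2).
$$

By (P1) and the implicit function theorem, this vanishes on a single curve $q=q_c-p\,d'/(2\beta_0'')+O(p^2)$. Along this curve,

$$
b-b_c=p\,d+O(p^2),\qquad R=\tfrac12p^2d+O(p^3),
$$

so $p$ is a single-valued function of $b$, and (6.1) follows. For a jump the condition is $\beta_0'+p\,d'+O(p^2)=0$, which doubles the shift. ∎

The different exponent is caused by the bottom. In an infinite layer $d=\nu$ does not depend on $q$, so the term responsible for (6.1) is absent.

## VII. Comparison with Experiments

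No new measurements are reported. For the fluid EMG 909 of Ref. [3], $t_c\simeq13$ ms. Consider a deep layer in which $B^2$ rises by $B_c^2$ during a time $T$, and take $N=10$ as an illustration. Then $R=Nt_c/T$, and (5.4) bounds the relative shift of $q_*$ as follows.

| $T$ | 1 s | 10 s | 100 s |
|---|---|---|---|
| upper bound on $q_*-1$ | 18% | 3.9% | 0.9% |

The error of the wave number in Ref. [3] is $\pm4.2\%$. For ramps of ten seconds or longer, $q_*$ therefore differs from $q_c$ by less than this error. The final induction plays no role, because the pattern appears before it is reached.

Theorem 2 thus connects the two kinds of observation. A slow rise selects $q_c$, in line with Refs. [1,2], and a fast rise selects $q_m$, as found in Ref. [3]. The earlier observations concern the final pattern, however, so the first agreement is only a consistency check. For a real coil with a finite relaxation time, $q_m$ is a strict upper bound for $q_*$.

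The ratios in (5.7) and (6.1) offer a direct test, since they contain no fit parameter. It requires the transient wave number after a jump and during a linear ramp of $B^2$, measured at the same induction.

## VIII. Summary

The linear stage of the normal field instability has been treated for every nondecreasing induction, at arbitrary depth and viscosity. The bounds (3.1) show that the time-integrated growth rate controls the amplitude, however fast or slow the field rises. For a continuous rise, the most amplified wave number lies strictly between $q_c$ and $q_m$ and increases with the ramp rate. For a linear ramp, the amplitude is given by (4.2), and the wave number by (5.3) and (6.1).

The results assume a static seed and a linear stage long enough for a large gain to accumulate. At finite depth and far from onset, uniqueness of $q_*$ is proved only up to countably many instants. Whether the final hexagonal pattern inherits the transient wave number is a nonlinear question and remains open.

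## Appendix: Properties of the Function $\beta$

**Proof of (P1).** Expanding (2.3) gives

$$
\frac{2q}{\Gamma}=1+\sum_{n\ge1}(1-\kappa)\kappa^ne^{-2nqh}. \tag{A1}
$$

The coefficients are positive and sum to $\kappa<1$. With $v=2nqh$,

$$
\begin{aligned}
(q\partial_q)^2(qe^{-v})&=q(1-3v+v^2)e^{-v}\ge-q/e,\\
(q\partial_q)^2(q^{-1}e^{-v})&=q^{-1}(1+v+v^2)e^{-v}>0 .
\end{aligned}
$$

Hence $\beta_0=\frac12(q+q^{-1})(2q/\Gamma)$ has a positive second derivative with respect to $\ln q$. It diverges for $q\to0$ and $q\to\infty$, which proves (P1).

**Proof of (P2).** By (A1), $q/\Gamma$ is nonincreasing in $q$. It therefore suffices to show that $\partial_q\partial_p(D/q)<0$. Put $\xi=-qz$, $H=qh$, $x=p/(\nu q^2)$ and $y=\sqrt{1+x}$. Then $D/q=\nu pZ(x,H)$, where

$$
Z=\min\int_0^H\big[x(W'^2+W^2)+(W''+W)^2+4W'^2\big]d\xi
$$

subject to $W(0)=1$ and $W(H)=W'(H)=0$.

Let $g=W''(H)$ for the minimizer. At the clamped end the integrand equals $g^2$, and its derivative with respect to $W''$ equals $2g$. The formula for a variable end point gives $Z_H=g^2-2g^2=-g^2$. Consequently

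$$
-q\,\partial_q(D/q)=\nu^2q^2\,(2x^2Z_x+Hxg^2).
$$

It has to be shown that the bracket has a positive derivative with respect to $x$.

By (3.3) and $qm\ge1$, the function $Z$ is a limit of sums of a constant, a term $cx$ with $c\ge1$, and nonnegative multiples of $x/(x+\lambda)$ with $\lambda>0$. So $x^2Z_x-x^2$ is nondecreasing, and

$$
\partial_x(2x^2Z_x)\ge4x .
$$

For $h=\infty$ the term with $g$ is absent and the proof is complete. For finite depth it remains to prove

$$
-H\,\partial_x(xg^2)<4x\qquad(x>0). \tag{A2}
$$

The function $\Omega=W''-W$ satisfies $\Omega''=y^2\Omega$ and $\Omega(H)=g$. The natural boundary condition $W''+W=0$ at $\xi=0$ gives $\Omega(0)=-2$. Integration by parts gives $\int_0^H\Omega\sinh\xi\,d\xi=W(0)=1$. Hence

$$
g=\frac{1+2Q}{P},
$$

where

$$
\begin{aligned}
P&=\int_0^H\frac{\sinh\xi\,\sinh y\xi}{\sinh yH}\,d\xi=\frac{y\sinh H\coth yH-\cosh H}{x},\\
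Q&=\int_0^H\frac{\sinh\xi\,\sinh y(H-\xi)}{\sinh yH}\,d\xi=\frac1x\Big(1-\frac{y\sinh H}{\sinh yH}\Big).
\end{aligned}
$$

In particular $g>0$. At $x=0$ this gives $Z_H<0$, and with (A1) the inequality $d'<0$ used in Sec. VI.

The integral form shows that $P$ decreases with $x$. Thus

$$
\partial_x(xg^2)\ge g^2\Big[1-\frac{4x|Q_x|}{1+2Q}\Big]. \tag{A3}
$$

The product formula for the hyperbolic sine gives

$$
1-xQ=\prod_{n\ge1}(1+x/e_n)^{-1},\qquad e_n=1+n^2\pi^2/H^2 .
$$

Therefore $xQ<1$, and $xQ$ is increasing. The product is the Laplace transform of a sum $S$ of independent exponential variables. Hence $Q=\int_0^\infty e^{-x\theta}\Pr(S>\theta)\,d\theta$ is decreasing and convex. With $\ell=H\coth H$, it follows that

$$
x|Q_x|\le Q\le Q_0=\sum_ne_n^{-1}=\frac{\ell-1}2,\qquad
|Q_x|\le\frac12\Big(Q_0^2+\sum_ne_n^{-2}\Big)\le Q_0^2 .
$$

If $Q\le\frac12$, the right-hand side of (A3) is nonnegative, and (A2) holds.

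If $Q>\frac12$, then $x<2$ and $\ell>2$. The latter implies $H>1.9$. Since $P$ decreases,

$$
P>P|_{x=2}>\psi/2,\qquad \psi=\sqrt3\sinh H-\cosh H .
$$

Using (A3) and $H<\ell$, one obtains

$$
-H\,\partial_x(xg^2)\le4x\,\frac{H(1+2Q)|Q_x|}{P^2}\le4x\Big[\frac{\ell(\ell-1)}{\psi}\Big]^2 .
$$

Write $H=1.9+\delta$ with $\delta>0$. Since $\ell-H=2H/(e^{2H}-1)<0.09$,

$$
\ell(\ell-1)<1.98+2.98\,\delta+\delta^2 .
$$

Since $\psi(1.9)>2.24$, $\psi'(1.9)>2.65$ and $\psi''=\psi$,

$$
\psi>2.24+2.65\,\delta+1.12\,\delta^2 .
$$

The difference of the two polynomials, $0.26-0.33\,\delta+0.12\,\delta^2$, has a negative discriminant and is positive. Hence $\ell(\ell-1)<\psi$, which proves (A2) and (P2). ∎
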